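\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\IBL}{\mathrm{IBL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homl}{\mathrm{Hom}_{\mathrm{loc}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fV}{\mathfrak V}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
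\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wL}{\widetilde\Lambda}

\title{$\IBL_\infty$-algebras over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the homotopy theory of $\IBL_\infty$-algebras, including the theorems on homotopy inverses and canonical models, from fields of characteristic zero to all commutative rings. As an application, we construct such an algebra from a connected cyclic DGA over any ring.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article removes the hypothesis on the ground ring from the homotopy theory of $\IBL_\infty$-algebras due to Cieliebak, Fukaya and Latschev \cite{CFL}. Such an algebra consists of a graded module $C$ and operations
$$
\fp_{k,\ell,g}:E_kC\to E_\ell C
$$
between symmetric powers of $C[1]$. There is one for each connected oriented surface of genus $g$ with $k\ge1$ incoming and $\ell\geq1$ outgoing boundary circles. The theory rests on two theorems, both over a field of characteristic zero: a morphism inducing an isomorphism on homology is a homotopy equivalence \cite[Theorem 1.2]{CFL}, and every structure is homotopy equivalent to one on its homology \cite[Theorem 1.3]{CFL}.

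The restriction is felt in string topology. The bracket and cobracket of Chas and Sullivan \cite{CS} exist with integer coefficients, and torsion matters there, as Naef's computation of the coproduct for lens spaces shows \cite{Naef}. The chain level constructions in \cite{CFL,NW,CHV,CV} all take place in characteristic zero.

The equations of \cite{CFL} can be written without denominators, so they make sense over any commutative ring $R$. We call their solutions \emph{ordinary} $\IBL_\infty$-algebras. For these the hypothesis is necessary.

\begin{prop}\label{fail}
Over every field of positive characteristic, both theorems fail for a three-dimensional ordinary $\IBL_\infty$-algebra.
\end{prop}

{\bf Derived $\IBL_\infty$-algebras. }
The reason is that symmetric powers do not preserve chain homotopies. So one has to replace them by the homotopy orbits $C[1]^{\otimes k}_{h\Sigma_k}$. The difficulty is that the equations use the product and coproduct of the symmetric algebra, and need both to be strictly commutative.

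In \S\ref{sec:supp} we achieve this by giving each chain a \emph{support}, which is an infinite set of natural numbers. Only chains with disjoint supports are multiplied, and operations are not allowed to enlarge supports. The $k$-th symmetric power then becomes $C[1]^{\otimes k}_{h\Sigma_k}$, and the equations of \cite{CFL} can be kept unchanged. We call their solutions \emph{derived} $\IBL_\infty$-algebras. The condition on supports does not change the homology of the complexes of operations (Lemma \ref{cell}). Our main results are the following.

\begin{thm}\label{whi}
Let $R$ be any commutative ring. A morphism of derived $\IBL_\infty$-algebras over $R$ is a homotopy equivalence if and only if $\ff_{1,1,0}$ is a chain homotopy equivalence of the underlying complexes.

Over a field of any characteristic, or for free complexes over $\Z$, it thus suffices that $\ff_{1,1,0}$ induces an isomorphism on homology.
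\end{thm}

\begin{thm}\label{can}
Let $R$ be any commutative ring and $\varphi:C\to C'$ a chain homotopy equivalence. For every derived $\IBL_\infty$-structure on $C'$ there is one on $C$ such that $\varphi$ extends to a homotopy equivalence.

If $R$ is a field, then every derived $\IBL_\infty$-algebra is homotopy equivalent to one on its homology, which is unique up to isomorphism.
\end{thm}

In characteristic zero we recover the original theory.

\begin{thm}\label{comp}
If $\Q\subset R$, then the homotopy categories of derived and of ordinary $\IBL_\infty$-algebras are equivalent, by a functor that preserves the underlying complex.
\end{thm}

{\bf Cyclic DGAs. }
The basic example in \cite[Theorem 1.7]{CFL} is the dual cyclic bar complex of a finite dimensional real cyclic DGA. In \S\ref{sec:dga} we construct an integral version for \emph{connected} $A$, meaning $A^0=R$ and $A^{<0}=0$. Write $\bar A=A^{>0}$ and $L=\bar A[1]^*$.

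\begin{thm}\label{dga}
Let $A$ be a connected cyclic DGA of degree $n\geq1$, free of finite rank over any commutative ring $R$. Then $A$ gives rise to a derived $\IBL_\infty$-algebra of degree $n-3$, well defined up to homotopy equivalence, whose underlying graded module is a shift of $\bigoplus_{m\geq1}L^{\otimes m}_{h\Z_m}$. It has the following properties.
\begin{enumerate}[\rm(a)]
\item Its homology is, up to this shift, the reduced cyclic homology of the cobar construction $\Omega A^*$.
\item It admits a morphism to the ordinary {\rm dIBL}-algebra $\Lambda$ of cyclic words in $L$. If $\Q\subset R$, then it corresponds to $\Lambda$ under Theorem \ref{comp}.
\item If $R$ is a field and $A^1=0$, then it is homotopy equivalent to a structure on the analogous module built from the cohomology of $A$.
\end{enumerate}
\end{thm}

Over $\R$, the algebra $\Lambda$ is the normalized part of the twisted dIBL-algebra of \cite{CFL}. If $A$ models the cochains of a simply connected manifold $M$ over a field, then the homology in (a) is the reduced $S^1$-equivariant homology of the free loop space of $M$, by \cite{Ad,Go}.

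Theorem \ref{dga} is only a partial extension of \cite[Theorem 1.7]{CFL}: we do not treat unreduced complexes or non-connected algebras. Nor do we compare its operations with the geometric ones.

{\bf Earlier work. }
Hoffbeck, Leray and Vallette \cite{HLV1,HLV2} extended the homotopy theory of \cite{CFL} to homotopy algebras over properads, again in characteristic zero. Over an arbitrary ring, Fresse \cite{Fr} proved a transfer theorem for algebras over cofibrant props. It produces zigzags of strict maps, rather than morphisms with components indexed by surfaces. For operations with a single output, positive characteristic is treated in \cite{BCN,LR}.

Making symmetric powers homotopy invariant by changing the tensor product is an idea familiar from \cite{KM,RS}, and a product defined by disjoint supports appears in \cite{SS}. Our inductions on the Euler characteristic follow \cite{CFL}. The lifting argument in \S\ref{sec:dga} is a variant of Wall's construction of resolutions \cite{Wall}.

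\section{Symmetric products with supports}\label{sec:supp}

From now on $R$ is a commutative ring with unit. Chain complexes may be unbounded, and signs are given by the Koszul rule.

A \emph{support} is a subset of $\N$ that is empty or infinite. A \emph{supported module} is a graded $R$-module with a decomposition $X=\bigoplus_UX_U$ indexed by supports. We set $X(U):=\bigoplus_{U'\subset U}X_{U'}$, and call a linear map $X\to Y$ \emph{local} if it sends $X(U)$ to $Y(U)$ for all $U$. A \emph{supported complex} is a supported module with a local differential $\p$. Maps and homotopies between supported complexes are understood to be local, and \emph{equivalence} means local chain homotopy equivalence.

An \emph{ordinary} complex is one with $X=X_\emptyset$. Every linear map into an ordinary complex is local. Forgetting supports turns $X$ into an ordinary complex $|X|$.

We define
$$
X\boxtimes Y:=\bigoplus_{U\cap U'=\emptyset}X_U\otimes Y_{U'}\subset X\otimes Y,
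$$
where the displayed summand has support $U\cup U'$. Tensor products of local maps restrict to local maps of these submodules. Set
$$
E_kX:=X^{\boxtimes k}/\Sigma_k,\qquad E_0X:=R,\qquad EX:=\bigoplus_{k\ge0}E_kX .
$$
Thus $E_kX$ is spanned by monomials $x_1\cdots x_k$ whose factors have disjoint supports, and $E(X\oplus Y)=EX\boxtimes EY$.

We call $X$ \emph{admissible} if $X_\emptyset$ is a $\Q$-vector space. This holds if $\Q\subset R$, and also if $X_\emptyset=0$.

\begin{lem}\label{inv}
If $X$ is admissible and $\varphi,\varphi':X\to Y$ are homotopic chain maps, then $E_k\varphi$ and $E_k\varphi'$ are homotopic. Hence for $k\geq1$ the functor $E_k$ preserves equivalences and contractibility of admissible complexes.
\end{lem}

\begin{proof}
Let $K=K(X)$ be the supported module $X\oplus sX$, where $s$ has degree $1$, with the differential $x+sy\mapsto y$. It is the direct sum of the contractible complexes $K_U$. So $E_iK$ is a direct sum of complexes
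$$
E_j(K_\emptyset)\otimes K_{U_1}\otimes\dots\otimes K_{U_{i-j}},
$$
one for each $j$ and each unordered set of $i-j$ disjoint nonempty supports. Each of them has a single support, and is contractible if $i\geq1$. For $j<i$ we contract $K_{U_1}$, and for $j=i$ we average a contraction of $K_\emptyset^{\otimes i}$ over $\Sigma_i$. It follows that the projection $\pi:X\oplus K\to X$ induces an equivalence $E_k\pi$.

The formula $c(x):=x+s\p x$ defines a chain map $c:X\to K$. Both $(\id,0)$ and $(\id,c)$ are sections of $\pi$, so they become homotopic under $E_k$. If $\varphi'=\varphi+\p h+h\p$, then $x+sy\mapsto\p hx+hy$ is a chain map $\tilde h:K\to Y$. The composites of $(\varphi,\tilde h):X\oplus K\to Y$ with the two sections are $\varphi$ and $\varphi'$.
\end{proof}

{\bf The resolution. }
Let $D$ be the normalized integral chain complex of the poset of infinite subsets of $\N$. Its basis consists of the chains $U_0\subsetneq\dots\subsetneq U_j$, and we give such a chain the support $U_j$. Set $D_k:=D^{\boxtimes k}$, and let $\eta:D_k\to\Z$ be the augmentation.

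\begin{lem}\label{res}
For $k\geq1$ and infinite $U$, the complex $D_k(U)$ is a free $\Z[\Sigma_k]$-resolution of $\Z$.
\end{lem}

\begin{proof}
The action on the basis is free up to signs because disjoint nonempty sets are distinct. Clearly $\eta$ is onto.

Let $z\in D_k(U)$ be a cycle with $\eta(z)=0$. It lies in $(D')^{\boxtimes k}$, where $D'\subset D(U)$ is spanned by the chains in a finite collection of infinite sets $W\subset U$. Choose disjoint infinite sets $U^1,\dots,U^k\subset U$, each of which meets each $W$ in an infinite set. The order preserving map $W\mapsto W\cap U^i$ induces $\theta_i:D'\to D(U^i)$. Since $W\cap U^i\subset W$, the prism operator is a local homotopy between $\theta_i$ and the inclusion. Hence $z$ is homologous in $D_k(U)$ to
$$
(\theta_1\boxtimes\dots\boxtimes\theta_k)z\in D(U^1)\otimes\dots\otimes D(U^k)\subset D_k(U).
$$
This tensor product is a resolution of $\Z$, because each of the $k$ posets has a greatest element. So $z$ is a boundary.
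\end{proof}

For an ordinary complex $V$ we therefore obtain a model for the homotopy orbits,
\begin{equation}\label{orbits}
E_k(V\otimes D)=V^{\otimes k}\otimes_{\Sigma_k}D_k=V^{\otimes k}_{h\Sigma_k}.
\end{equation}

We call $X$ \emph{cellular} if $X_\emptyset=0$ and there are decompositions $X_U=\bigoplus_{i\geq0}X_{U,i}$ such that $\p X_{U,i}\subset X_{U,i}\oplus\bigoplus_{U',\,j<i}X_{U',j}$. We call $X$ \emph{homogeneous} if $X(U)\subset|X|$ is a chain homotopy equivalence for all infinite $U$. For $k\geq 1$ the complex \eqref{orbits} is cellular, with $i$ the degree in $D_k$, and it is homogeneous by Lemma \ref{res}. A bounded below complex with $X_\emptyset=0$ is cellular as well.

\begin{lem}\label{cell}
Let $X$ be cellular.
\begin{enumerate}[\rm(a)]
\item If a chain map $Y\to Y'$ gives chain homotopy equivalences $Y(U)\to Y'(U)$ for all infinite $U$, then $\Homl(X,Y)\to\Homl(X,Y')$ is a quasi-isomorphism.
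\item If $Y$ is homogeneous, then $\Homl(X,Y)\to\Hom(|X|,|Y|)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Z$ be the mapping cone. Then $\Homl(X,Z)$ is the limit of a tower of surjections, starting from zero, with kernels $\prod_U\Hom(X_{U,i},Z(U))$. These are acyclic, hence so is the limit.

(b) Apply (a) to the identity map $Y\to|Y|$.
\end{proof}

So for cellular homogeneous complexes, forgetting supports is bijective on homotopy classes of chain maps.

\section{Structures, morphisms and obstructions}\label{sec:def}

Fix $d\in\Z$ and formal variables $\hbar,\tau$ of degrees $2d$ and $0$. For supported complexes $X,Y$ consider the complex
$$
\HH(X,Y):=\prod_{k,\ell\geq1,\ g\geq0}\Homl(E_kX,E_\ell Y)\,\hbar^{k+g-1}\tau^{k+\ell+2g-2}
$$
with differential $\delta u=\p u-(-1)^{|u|}u\p$. We call $(k,\ell,g)$ the \emph{signature} of a term and the exponent of $\tau$ its \emph{weight}. We write $u_w$ for the part of $u$ of weight $w$. The \emph{linear part} is $u_0=u_{1,1,0}$. For a map $\varphi$ of degree $0$, we denote post- and precomposition with $E\varphi$ by $\varphi_*$ and $\varphi^*$.

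Extending each component by zero, we view elements of $\HH(X,Y)$ as power series of local operators $EX\to EY$. For such operators, and for $\ff\in\HH(X,Y)$ of degree $0$, we set
\begin{align*}
(u\odot u')(x_1\cdots x_n)&:=\sum_{I\sqcup J=\{1,\dots,n\}}\pm\, u(x_I)\,u'(x_J),\\
e^\ff(x_1\cdots x_n)&:=\sum_{\{I_1,\dots,I_r\}}\pm\,\ff(x_{I_1})\cdots\ff(x_{I_r}).
\end{align*}
The second sum runs over unordered partitions of $\{1,\dots,n\}$, and $e^\ff(1)=1$. The products on the right are defined by locality. For $u\in\HH(X,X)$ we set $\hat u:=u\odot\id_{EX}$.

\begin{lem}\label{conn}
Let $\fp\in\HH(X,X)$ and $\fq\in\HH(Y,Y)$ have degree $-1$, and let $\ff\in\HH(X,Y)$ and $\fg\in\HH(Y,Z)$ have degree $0$. There are unique elements $\kappa(\fp)\in\HH(X,X)$, $\rho(\ff)\in\HH(X,Y)$ and $\fg\diamond\ff\in\HH(X,Z)$ with
$$
\hat\fp\hat\fp=\widehat{\kappa(\fp)},\qquad
\hat\fq e^\ff-e^\ff\hat\fp=\rho(\ff)\odot e^\ff,\qquad
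e^\fg e^\ff=e^{\fg\diamond\ff}.
$$
\end{lem}

\begin{proof}
By induction on the length of monomials, each equation has a unique solution among local operators vanishing on $E_0X$. It remains to check its form.

Evaluate a left hand side on $x_1\cdots x_n$, writing all intermediate values as sums of monomials. The terms are indexed by directed graphs with incoming legs $1,\dots,n$. Their vertices are the operations applied, and their edges are the outputs used again as inputs. Each component has an incoming and an outgoing leg. We collect the terms according to the resulting partition of $\{1,\dots,n\}$.

In the third equation this gives the exponential of the sum over connected graphs. In the second, one component contains the vertex $\fp$ or $\fq$ and the others are single vertices $\ff$. In the first, the graphs whose two vertices are not joined cancel in pairs because $\fp$ is odd. So in each case the solution is a sum over connected graphs.

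Consider a connected graph with $k$ incoming legs, $\ell$ outgoing legs, first Betti number $\beta$, and vertices of genera $g_v$. The exponents of $\hbar$ and $\tau$ at its vertices add up to those of the signature $(k,\ell,\beta+\sum g_v)$, as required.
\end{proof}

\begin{defn}
An \emph{$\IBL_\infty$-structure of degree $d$} on a supported complex $X$ is an element $\fp\in\HH(X,X)$ of degree $-1$ with linear part $\p$ and $\hat\fp\hat\fp=0$. A \emph{morphism} $(X,\fp)\to(Y,\fq)$ is an element $\ff\in\HH(X,Y)$ of degree $0$ with $\hat\fq e^\ff=e^\ff\hat\fp$. For an ordinary complex $C$, an \emph{ordinary} structure on $C$ is a structure on $C[1]$, and a \emph{derived} structure on $C$ is a structure on $C[1]\otimes D$.
\end{defn}

We add some comments.

(1) Morphisms compose associatively by $\diamond$, which we often omit. A morphism is \emph{linear} if it equals its linear part. For $\Q\subset R$, ordinary structures and their morphisms are those of \cite[\S2]{CFL}.

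(2) For a structure $\fq$ on $Y$ and a supported complex $K$, the operator $\hat\fq\boxtimes1+1\boxtimes\p$ on $EY\boxtimes EK$ defines a structure on $Y\oplus K$. We call it the \emph{trivial extension}. The inclusion of $Y$ and the projection to $Y$ are linear morphisms.

(3) Over a field, the homology $H$ of a derived algebra is an involutive Lie bialgebra. Indeed, $X^{\boxtimes k}$ has homology $H[1]^{\otimes k}$ for $X=C[1]\otimes D$. Precomposing the operations with the projections $X^{\boxtimes k}\to E_kX$, and postcomposing with the norm maps $E_\ell X\to X^{\boxtimes\ell}$, we obtain a bracket and a cobracket. The four equations of weight two give the Jacobi, co-Jacobi, compatibility and involutivity relations, as in \cite[\S2]{CFL}.

\medskip
{\bf Obstructions. }
Let $\fp,\fq,\mathfrak r$ be elements of degree $-1$ on $X,Y,Z$ with linear parts $\p$. Let $\ff\in\HH(X,Y)$ and $\fg\in\HH(Y,Z)$ have degree $0$, with linear parts chain maps $\varphi$ and $\psi$. No further equations are assumed.

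\begin{lem}\label{obs}
Let $w\geq1$.
\begin{enumerate}[\rm(a)]
\item Add elements $a,b,c,c'$ of weight $w$ to $\fp,\fq,\ff,\fg$. Then $\kappa(\fp)$, $\rho(\ff)$ and $\fg\diamond\ff$ are unchanged in weights $<w$. In weight $w$ they change, respectively, by
$$
\delta a,\qquad \delta c+\varphi^*b-\varphi_*a,\qquad \psi_*c+\varphi^*c'.
$$
\item If $\kappa(\fp)$, $\kappa(\fq)$ and $\rho(\ff)$ vanish in weights $<w$, then $\kappa(\fp)_w$ and $\kappa(\fq)_w$ are cycles, and
$$
\delta\rho(\ff)_w=\varphi^*\kappa(\fq)_w-\varphi_*\kappa(\fp)_w .
$$
\item If $\rho(\ff)$ and $\rho(\fg)$ vanish in weights $<w$, then
$$
\rho(\fg\diamond\ff)_w=\psi_*\rho(\ff)_w+\varphi^*\rho(\fg)_w .
$$
\end{enumerate}
\end{lem}

\begin{proof}
In weight zero, $\hat\fp=\p$ and $e^\ff=E\varphi$. The map $u\mapsto u\odot E\varphi$ is injective and commutes with $\delta$. Moreover,
$$
E\psi\,(u\odot E\varphi)=\psi_*u\odot E(\psi\varphi),\qquad
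(u'\odot E\psi)\,E\varphi=\varphi^*u'\odot E(\psi\varphi).
$$
Adding $c$ changes $e^\ff$ by $c\odot E\varphi$ plus terms of higher weight, and (a) follows. For (b) and (c), put $T=\hat\fq e^\ff-e^\ff\hat\fp$ and take the parts of weight $w$ in the identities
\begin{gather*}
\hat\fp(\hat\fp\hat\fp)=(\hat\fp\hat\fp)\hat\fp,\qquad
\hat\fq T+T\hat\fp=\hat\fq\hat\fq e^\ff-e^\ff\hat\fp\hat\fp,\\
\hat{\mathfrak r}e^\fg e^\ff-e^\fg e^\ff\hat\fp=(\hat{\mathfrak r}e^\fg-e^\fg\hat\fq)e^\ff+e^\fg T.\qedhere
\end{gather*}
\end{proof}

By (a), a morphism with invertible linear part has left and right inverses, constructed weight by weight. So it is an isomorphism.

\section{Homotopy of morphisms}\label{sec:hom}

In this and the next section all algebras are admissible. By Lemma \ref{inv}, equivalences then induce chain homotopy equivalences of $\HH(X,Y)$ in both variables.

A \emph{trivial fibration} is a surjective chain map with acyclic kernel. Whenever a morphism acts on the complexes $\HH$, it does so through its linear part.

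\begin{prop}\label{lift}
Let $j:W\to X$ be a morphism, $(Y_a)$ a finite diagram of $\IBL_\infty$-algebras, and $u_a:Y\to Y_a$ a compatible family of morphisms. Suppose that
$$
\Phi:\HH(X,Y)\to\HH(W,Y)\times_{\lim_a\HH(W,Y_a)}\lim\nolimits_a\HH(X,Y_a)
$$
is a trivial fibration. Let $\fg:W\to Y$ be a morphism, and $\ff_a:X\to Y_a$ a compatible family of morphisms with $u_a\fg=\ff_aj$. Then there is a morphism $\fF:X\to Y$ with $\fF j=\fg$ and $u_a\fF=\ff_a$. Its linear part can be any chain map that solves these equations in weight zero.
\end{prop}

We allow $W=0$, and we allow the empty diagram.

\begin{proof}
A trivial fibration is onto on cycles, so a linear part exists. Suppose that $\fF$ satisfies the stated equations and $\rho(\fF)=0$ in weights $<w$, where $w\geq1$. By associativity and Lemma \ref{obs}(a), the errors $(\fg-\fF j)_w$ and $(\ff_a-u_a\fF)_w$ form an element of the target of $\Phi$. Add a preimage of weight $w$ to $\fF$.

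Now $\fF j$ and $u_a\fF$ agree with morphisms in weights $\leq w$. So $\rho(\fF)_w$ lies in $\ker\Phi$ by Lemma \ref{obs}(c), and it is a cycle by Lemma \ref{obs}(b). Subtracting from $\fF$ a primitive in $\ker\Phi$ completes the inductive step.
\end{proof}

To verify the hypothesis we will use the following observation.

\begin{quote}
$(*)$ Consider a commutative square of complexes whose rows $M\to N$ and $M'\to N'$ are trivial fibrations. If the kernel of the first row maps onto that of the second, then $M\to N\times_{N'}M'$ is a trivial fibration.
\end{quote}

Indeed, surjectivity is a diagram chase, and the kernel is the kernel of a surjection of acyclic complexes.

\begin{defn}
A \emph{path object} for $Y$ is an $\IBL_\infty$-algebra $\fY$ with morphisms $\iota:Y\to\fY$ and $\eps_0,\eps_1:\fY\to Y$ such that
\begin{enumerate}[(i)]
\item $\eps_0\iota=\eps_1\iota=\id$, and the linear part of $\iota$ is an equivalence;
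\item the linear parts of $\eps_0,\eps_1$ give a map of supported modules $\fY\to Y\oplus Y$ that has a right inverse $(s_0,s_1)$.
\end{enumerate}
Morphisms $\ff_0,\ff_1:X\to Y$ are \emph{homotopic} if $\ff_i=\eps_i\fF$ for a morphism $\fF$ from $X$ to some path object.
\end{defn}

Call a morphism \emph{split} if its linear part has a left inverse as a map of supported modules.

\begin{cor}\label{ext}
Let $j:W\to X$ be split, and suppose that $j^*:\HH(X,Y)\to\HH(W,Y)$ is a quasi-isomorphism.
\begin{enumerate}[\rm(a)]
\item Every morphism $\fg:W\to Y$ has the form $\fF j$.
\item Let $\fY$ be a path object, and let $\fg:W\to\fY$ and $\ff_i:X\to Y$ satisfy $\eps_i\fg=\ff_ij$. Then there is $\fF:X\to\fY$ with $\fF j=\fg$ and $\eps_i\fF=\ff_i$.
\end{enumerate}
In both cases the linear part can be prescribed as in Proposition \ref{lift}.
\end{cor}

\begin{proof}
The map $j^*$ is a trivial fibration, which gives (a). By (i), the same is true of $j^*:\HH(X,\fY)\to\HH(W,\fY)$. The map $(\eps_{0*},\eps_{1*})$ between the kernels is onto, with right inverse $(u,u')\mapsto s_{0*}u+s_{1*}u'$. So $(*)$ gives (b).
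\end{proof}

Path objects exist. Let $P$ have basis $\la0\ra,\la1\ra$ in degree $0$ and $\la01\ra$ in degree $-1$, with $\p\la1\ra=\la01\ra=-\p\la0\ra$. The complex $\fY:=P\otimes Y$ is the direct sum of the diagonal copy of $Y$ and the contractible complex $K$ spanned by $\la1\ra\otimes Y$ and $\la01\ra\otimes Y$. Give it the trivial extension, and let $\iota$ and $\eps_0$ be the inclusion and the projection. By Corollary \ref{ext}(a), taking the coefficient of $\la1\ra$ is the linear part of a morphism $\eps_1$ with $\eps_1\iota=\id$. We call this a \emph{standard} path object.

\begin{prop}\label{hom}
Homotopy does not depend on the choice of the path object. It is an equivalence relation compatible with composition.
\end{prop}

\begin{proof}
Given $\fg:Y\to Y'$ and path objects $\fY,\fY'$, Corollary \ref{ext}(b) with $j=\iota$ gives a morphism $\mathfrak G:\fY\to\fY'$ with $\eps'_i\mathfrak G=\fg\eps_i$. This shows compatibility with postcomposition, and for $\fg=\id$ independence of the path object. Compatibility with precomposition, reflexivity and symmetry are immediate.

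For transitivity, let $\fF_1,\fF_2$ be morphisms from $X$ to a standard path object $\fY=Y\oplus K$ with $\eps_0\fF_1=\eps_0\fF_2$. Let $Z=Y\oplus K\oplus K$ be the trivial extension, with its two projections $r_1,r_2:Z\to\fY$. The map $E_\ell Z\to E_\ell\fY\times_{E_\ell Y}E_\ell\fY$ is the projection to a direct summand. The complementary summand is the sum of the complexes $E_aY\boxtimes E_bK\boxtimes E_cK$ with $b,c\geq1$, which are contractible. So Proposition \ref{lift} gives $\fF:X\to Z$ with $r_i\fF=\fF_i$. Now $Z$ is a path object with respect to $\eps_1r_1$ and $\eps_1r_2$, so $\eps_1\fF_1$ is homotopic to $\eps_1\fF_2$.
\end{proof}

We write $[X,Y]$ for the set of homotopy classes. The path objects of \cite[Definition 4.1]{CFL} are special cases of ours, so the two notions of homotopy agree wherever both are defined.

\section{Homotopy inverse and canonical model}\label{sec:whi}

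\begin{prop}\label{bij}
Let $u:W\to X$ be a morphism such that $u^*:\HH(X,Y)\to\HH(W,Y)$ is a quasi-isomorphism. Then $u^*:[X,Y]\to[W,Y]$ is a bijection.
\end{prop}

\begin{proof}
For split $u$, the two parts of Corollary \ref{ext} give surjectivity and injectivity.

In general, let $c:W\to K(W)$ be the map from the proof of Lemma \ref{inv}. Let $X':=X\oplus K(W)$ be the trivial extension, with inclusion $\iota$ and projection $\pi$. Since $\pi_*:\HH(W,X')\to\HH(W,X)$ is a trivial fibration, Proposition \ref{lift} gives a morphism $j:W\to X'$ with $\pi j=u$ and linear part $(u_{1,1,0},c)$. Both $j$ and $\iota$ are split and satisfy the hypothesis, so they induce bijections. As $\pi\iota=\id$, so does $\pi$, and hence so does $u=\pi j$.
\end{proof}

\begin{thm}\label{whigen}
A morphism of admissible $\IBL_\infty$-algebras is a homotopy equivalence if and only if its linear part is an equivalence.
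\end{thm}

\begin{proof}
If the linear part is an equivalence, then Proposition \ref{bij} applies to every $Y$, and we conclude by the Yoneda lemma. Conversely, the linear parts of $\eps_0$ and $\eps_1$ are homotopic, being left inverse to the same equivalence. So homotopic morphisms have homotopic linear parts.
\end{proof}

For ordinary algebras over a field of characteristic zero this is \cite[Theorem 1.2]{CFL}. For derived algebras it gives Theorem \ref{whi}, in view of Lemma \ref{cell}(b) and the fact that $\eta:|C[1]\otimes D|\to C[1]$ is a chain homotopy equivalence. The last sentence of that theorem holds because acyclic complexes of free modules over a principal ideal domain are contractible.

\begin{prop}\label{transfer}
Let $\varphi:X\to Y$ be a chain map.
\begin{enumerate}[\rm(a)]
\item If $\varphi_*:\HH(X,X)\to\HH(X,Y)$ is a quasi-isomorphism, then for every structure $\fq$ on $Y$ there are a structure $\fp$ on $X$ and a morphism $\ff:X\to Y$ with linear part $\varphi$.
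\item If $\varphi^*:\HH(Y,Y)\to\HH(X,Y)$ is a quasi-isomorphism, then for every structure $\fp$ on $X$ there are such $\fq$ and $\ff$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Start with $\fp=\p$ and $\ff=\varphi$, and suppose that $\kappa(\fp)$ and $\rho(\ff)$ vanish in weights $<w$. By Lemma \ref{obs}(b), $\kappa(\fp)_w$ is a cycle whose image under $\varphi_*$ is exact. So it is exact, and by Lemma \ref{obs}(a) we can change $\fp_w$ to make it vanish. Then $\rho(\ff)_w$ is a cycle, so it equals $\varphi_*a-\delta c$ for some cycle $a$ and some $c$. Adding $a$ to $\fp$ and $c$ to $\ff$ makes $\rho(\ff)_w$ vanish as well.

(b) Use the same argument with $\fq$ and $-\varphi^*$ in place of $\fp$ and $\varphi_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{can}]
Apply Proposition \ref{transfer}(a) and Theorem \ref{whigen} to $\varphi\otimes\id_D$. Over a field, we can take for $\varphi$ a map from the homology that chooses representing cycles.

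For uniqueness, let $\ff$ be a homotopy equivalence between derived structures on complexes $H,H'$ with zero differentials. By Lemma \ref{cell}(b), its linear part is homotopic to $\psi\otimes\id_D$ for an isomorphism $\psi$. Such a homotopy is a chain map into the standard path object. By Proposition \ref{lift}, it is the linear part of a morphism $\fF$ with $\eps_0\fF=\ff$. Then $\eps_1\fF$ has invertible linear part, so it is an isomorphism.
\end{proof}

\section{Relation to ordinary $\IBL_\infty$-algebras}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $\Q\subset R$, so that all complexes are admissible. For infinite $U$, the augmentation $\Q\otimes D_\ell(U)\to\Q$ is a surjective equivariant chain homotopy equivalence. So for an ordinary complex $V$, the map $E_\ell(V\otimes D)(U)\to E_\ell V$ is a split surjective chain homotopy equivalence. Using Lemma \ref{cell}(a), we obtain for ordinary $V'$ and $W=V'\otimes D$:
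\begin{enumerate}[(1)]
\item $\eta^*:\HH(V,V')\to\HH(V\otimes D,V')$ is a quasi-isomorphism;
\item $\eta_*:\HH(W,V\otimes D)\to\HH(W,V)$ is a trivial fibration.
\end{enumerate}
By Proposition \ref{transfer}, a structure on either of $X=V\otimes D$ and $V$ can be completed to a structure on the other, together with a morphism $u:X\to V$ with linear part $\eta$. By (1) and Proposition \ref{bij}, $u^*:[V,V']\to[X,V']$ is bijective for every ordinary algebra $V'$.

We claim that $u_*:[W,X]\to[W,V]$ is bijective for every derived algebra $W$. It is onto by (2) and Proposition \ref{lift}. For injectivity, take standard path objects $\fX=P\otimes X$ and $\fV=P\otimes V$. Corollary \ref{ext}(b) gives a morphism $\mathfrak u:\fX\to\fV$ with linear part $\id_P\otimes\eta$ and $\eps_i\mathfrak u=u\eps_i$. The map
$$
\HH(W,\fX)\to\HH(W,\fV)\times_{\HH(W,V)^2}\HH(W,X)^2
$$
is a trivial fibration by $(*)$. Indeed, (2) applies to both $V$ and $P\otimes V$, and the sections $s_i=\la i\ra\otimes\cdot$ commute with $\eta$. Now apply Proposition \ref{lift} to the diagram $X\to V\leftarrow\fV\to V\leftarrow X$. It lifts a homotopy between $u\ff_0$ and $u\ff_1$ to one between $\ff_0$ and $\ff_1$, proving the claim.

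Choose such a morphism $u:X\to V_X$ for every derived algebra $X$. The bijections
$$
[X,X']\to[X,V_{X'}]\leftarrow[V_X,V_{X'}]
$$
make $X\mapsto V_X$ a fully faithful functor. Every ordinary algebra $V$ receives a morphism with linear part $\eta$ from some $X$. Then $V$ and $V_X$ both represent the functor $[X,\cdot\,]$ on ordinary algebras, so they are homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
Let $R$ be a field of characteristic $p>0$, and let $V=C[1]$ have basis $x,a,b$ in degrees $1,0,-1$. Set
$$
\p a=b,\qquad \fp_{1,p,0}(x)=a^p,
$$
and let all other values vanish. Then $\hat\fp$ is an odd derivation of $EV$. Its square vanishes on the generators since $\p(a^p)=0$, so $\fp$ is a structure. The homology is $H=Rx$.

Let $\fq$ be any ordinary structure on $H$, and $\ff:H\to V$ a morphism with $\ff_{1,1,0}(x)=\lambda x$. Set $\hbar=0$. As $E_\ell H$ is concentrated in degree $\ell$, we have $\hat\fq(x)=0$, and so $\hat\fp\,e^\ff(x)=0$. All monomials in the image of $\p$ contain $b$. Hence the coefficient of $a^p$ in $\hat\fp\,e^\ff(x)$ is $\lambda\tau^{p-1}$, which forces $\lambda=0$.

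Thus $V$ is not homotopy equivalent to any structure on $H$. On the other hand, the projection $V\to H$ is a linear morphism to the zero structure, and it induces an isomorphism on homology.
\end{proof}

\section{The cyclic bar complex of a cyclic DGA}\label{sec:dga}

Fix $n\geq1$. A \emph{cyclic DGA of degree $n$} is a unital cochain algebra $A$, free of finite rank over $R$, with a closed graded trace $\tr$ of degree $-n$ such that the pairing $\tr(xy)$ is perfect. Let $\chi$ be its Euler characteristic, which vanishes for odd $n$.

We call $A$ a \emph{test algebra} if it comes with an augmentation $\alpha:A\to R$ such that for all $x,y\in A$,
\begin{equation}\label{str}
\mathrm{str}(z\mapsto\pm\,xzy)=\chi\,\alpha(x)\alpha(y),
\end{equation}
where $\mathrm{str}$ is the supertrace. Connected algebras satisfy \eqref{str} for degree reasons. So do real algebras with nilpotent $\ker\alpha$.

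Put $\bar A=\ker\alpha$ and $L=\bar A[1]^*$, graded homologically, with differential $d$. Define $v\in A^n$ by $\tr(vx)=\alpha(x)$. Then $\tr(v)=1$ and $\alpha(v)=0$. Up to a shift we identify $\ker\tr$ with $L$ by $\phi\mapsto\tr(\phi\,\cdot)|_{\bar A}$. Then $\tr(\phi\phi')$ gives a pairing $\la\,,\ra$ on $L$, and the product of $\bar A$ gives a map $\Delta:L\to L\otimes L$. The \emph{cobar construction} $\Omega A^*$ is the tensor algebra of $L$ with differential $d+\Delta$.

Let $\Lambda:=\bigoplus_{m\geq1}L^{\otimes m}/\Z_m$, with degrees raised by $n-3$. Reading indices cyclically and setting empty words to zero, we define
\begin{align*}
\mathfrak b(u_1\dots u_m)&:=\sum_i\pm\,(u_1\dots\Delta u_i\dots u_m),\\
\fq_{1,2,0}(u_1\dots u_m)&:=\sum_{i<j}\pm\la u_i,u_j\ra\,(u_{i+1}\dots u_{j-1})\cdot(u_{j+1}\dots u_{i-1}),\\
\fq_{2,1,0}\bigl((u_1\dots u_m)\cdot(u'_1\dots u'_{m'})\bigr)&:=\sum_{i,j}\pm\la u_i,u'_j\ra\,(u_{i+1}\dots u_{i-1}u'_{j+1}\dots u'_{j-1}).
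\end{align*}
With one more formal variable $t$ of degree $0$, we set
$$
\fq:=d+t\,\mathfrak b+\tau\,\fq_{1,2,0}+\hbar\tau\,\fq_{2,1,0}.
$$

By \cite[Propositions 10.4 and 12.5]{CFL}, the cyclic cochains of a finite dimensional real cyclic DGA form a dIBL-algebra of degree $n-3$ with the Hochschild differential. Summing over rotations identifies $\Lambda$ with the subalgebra of cochains that vanish when an argument equals $1$, and gives the operations above. Rescaling the product by $t$, we see that $\hat\fq\hat\fq=0$ for real test algebras.

\medskip
{\bf Basic operations. }
A linear map $L^{\otimes a}\to L^{\otimes b}$ is a multilinear form in variables $\phi_1,\dots,\phi_a\in\ker\tr$ and $x_1,\dots,x_b\in\bar A$. We call it \emph{basic} if it is, with Koszul signs, a product in which each variable occurs exactly once and each factor is one of the following:
\begin{itemize}
\item $\tr(y)$, for a cyclic word $y$ in at least two variables containing some $\phi_i$;
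\item $\alpha(\phi_i)$;
\item $\chi$, if $n$ is even.
\end{itemize}
The identity, $\Delta$ and $\la\,,\ra$ are basic, and so are tensor products of basic operations. All basic operations commute with $d$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(a)]
\item A composite of basic operations is an integral combination of basic operations, with coefficients independent of $R$ and $A$.
\item The basic operations are linearly independent over $\Z$ as families indexed by real test algebras.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose dual bases with $\sum_s\tr(ye_s)e^s=y$. To compose, we repeatedly insert the tensor
$$
\sum_se_s\otimes e^s-1\otimes v\ \in\ \bar A\otimes\ker\tr
$$
into one variable $x$ and one variable $\phi$. It suffices to treat one insertion. For the first term we use
\begin{gather*}
\sum_s\tr(ye_s)\tr(e^sy')=\tr(yy'),\qquad \sum_s\tr(ye_s)\alpha(e^s)=\alpha(y),\\
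\sum_s\pm\tr(ye_sy'e^s)=\chi\,\alpha(y)\alpha(y'),
\end{gather*}
where the last identity is \eqref{str}. The second term deletes $x$ from its word, and turns $\tr(\phi y)$ into $\alpha(y)$ and $\alpha(\phi)$ into $0$. In all cases each remaining trace contains some $\phi_i$. Since $\alpha$ is multiplicative and $\alpha(x_j)=\tr(\phi_i)=0$, each term is zero or basic up to sign.

(b) Consider a nontrivial relation $\sum c_\Gamma(\chi)\,\Gamma=0$, where the $\Gamma$ are distinct basic operations without factors $\chi$. The $c_\Gamma$ are nonzero polynomials, constant for odd $n$. Pick $\Gamma$ for which the set of variables occurring in factors $\alpha$ is minimal.

Let $B$ be the free real algebra on the other variables, modulo words of length $>a+b$. Choose degrees such that each word in $\Gamma$ has degree $n$. Let $\theta$ be the graded trace on $B$ that equals $1$ on these words and vanishes on all other cyclic words. The square zero extension $A=B\oplus B^*[-n]$, with zero differential and $\tr(y,\xi)=\theta(y)+\xi(1)$, is a cyclic DGA with nilpotent augmentation ideal.

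Substitute $1$ for the variables in the factors $\alpha$ of $\Gamma$, and the generators of $B$ for the others. By minimality, only $\Gamma$ takes a nonzero value, so $c_\Gamma(\chi(A))=0$. For odd $n$ this is a contradiction. For even $n$ we may adjoin to $B$ any number of elements of degree $0$ that multiply trivially with the augmentation ideal. Then $\chi(A)$ takes infinitely many values, again a contradiction.
\end{proof}

Let $Q(a,b)$ be the free abelian group of integral combinations of basic operations. A permutation of the $x_j$ that fixes a basic operation up to sign is trivial, since each word contains some $\phi_i$. Hence
\begin{equation}\label{free}
Q(a,b)\text{ is a free }\Z[\Sigma_b]\text{-module.}
\end{equation}

\medskip
{\bf Natural maps. }
Define the supported complex
$$
\wL:=\bigoplus_{m\geq1}L^{\otimes m}\otimes_{\Z_m}D_m,
$$
shifted like $\Lambda$, with the augmentation $\eta:\wL\to\Lambda$. Each of $E_k\wL$ and $E_k\Lambda$ is a sum of shifts of complexes $L^{\otimes a}\otimes_GW$. Here $G\subset\Sigma_a$ is generated by rotations of words and permutations of words of equal length, and $W$ is $D_a$ or $\Z$. The action of $G$ is twisted by a sign character due to the shifts.

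A map $L^{\otimes a}\otimes_GW\to L^{\otimes b}\otimes_{G'}W'$ is \emph{natural} if it is induced, for all test algebras at once, by a local $G$-equivariant map
$$
W\to Q(a,b)\otimes_{G'}W'.
$$
Composites and $\odot$-products of natural maps are natural. By Lemma \ref{basic}(b), the inducing map is determined by the values on real test algebras. For $W'=D_b$ this holds since $D_b$ is free. For $W'=\Z$ it holds since, by \eqref{free}, the norm map is injective on coinvariants.

So identities between natural maps can be checked over $\R$. In particular, $\fq$ is well defined and $\hat\fq\hat\fq=0$ over every ring.

\begin{lem}\label{nat}
Postcomposition with $\eta$ is a trivial fibration from the complex of natural maps $E_k\wL\to E_\ell\wL$ to that of natural maps $E_k\wL\to E_\ell\Lambda$.
\end{lem}

\begin{proof}
Since natural maps commute with $d$, the differential comes from the complexes $D_a,D_b$ only. By \eqref{free} and Lemma \ref{res},
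$$
Q(a,b)\otimes_{G'}D_b(U)\to Q(a,b)\otimes_{G'}\Z
$$
is a trivial fibration for every infinite $U$. The complex $D_a$ has a free $G$-basis in degrees $\geq0$, consisting of elements with infinite support. So lifts, and primitives of cycles in the kernel, can be constructed on this basis by induction on the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dga}]
\emph{Step 1: Lifting $\fq$.} We consider series in which the coefficient of $t^j\hbar^{k+g-1}\tau^w$ is natural and changes the number of letters by $j-2w$. We give it the weight $j+w$. The proofs of Lemmas \ref{conn} and \ref{obs} and of Proposition \ref{lift} apply unchanged to such series.

We construct a structure $\fp$ on $\wL$ for which $\eta$ is a linear morphism. In weight zero, $\fp$ is the given differential. Suppose that $\kappa(\fp)$ and $\rho(\eta)$ vanish in weights $<w$. By Lemmas \ref{nat} and \ref{obs}(a), we can change $\fp_w$ so that $\rho(\eta)_w=0$. By Lemma \ref{obs}(b), $\kappa(\fp)_w$ is then a cycle in $\ker\eta_*$. Subtracting from $\fp_w$ a primitive in $\ker\eta_*$ completes the induction.

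If $A$ is connected, then basic operations with $b>na$ vanish, because some word has degree $>n$. So we can set $t=1$. This gives an $\IBL_\infty$-algebra $\wL$ whose differential is the original one plus natural terms $\mathfrak b_j$, $j\geq1$, which raise the length by $j$.

\smallskip
\emph{Step 2: Comparing differentials.} By a \emph{model} we mean a family of ordinary complexes $\bigoplus_mL^{\otimes m}\otimes_{\Z_m}W_m$ with the following properties. Each $W_m$ is a free $\Z[\Z_m]$-resolution of $\Z$. The differential is the obvious one plus natural terms raising the length, and the augmentation $\eta$ is a chain map to $(\Lambda,d+\mathfrak b)$.

For two models $M,M'$, the series of natural maps $M\to M'$ that do not lower the length form a complex. It is complete for the filtration by the increase in length. The proof of Lemma \ref{nat} shows that $\eta_*$ is a trivial fibration on the graded pieces, hence on the whole complex. So there is a natural chain map $M\to M'$ over $\Lambda$, unique up to natural homotopy. It follows that every such map is a chain homotopy equivalence. For connected $A$, all series involved are finite on each element.

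Each $\wL(U)$ with $U$ infinite is a model, so $\wL$ is homogeneous. It is also bounded below and therefore cellular. Put $C[1]:=|\wL|$. By Lemma \ref{cell}(b), $C[1]\otimes D$ is equivalent to $\wL$. Proposition \ref{transfer} now gives a derived structure on $C$ and a homotopy equivalence $C[1]\otimes D\to\wL$.

Two choices in Step 1 are related by a natural morphism over $\Lambda$, by Lemma \ref{nat} and Proposition \ref{lift}. Its linear part is a map of models, and so by Lemma \ref{cell}(b) an equivalence. By Theorem \ref{whigen}, the homotopy type does not depend on the choices.

\smallskip
\emph{Step 3: The three properties.} The reduced cyclic homology of $\Omega A^*$ is computed by the direct sum totalization of the cyclic bicomplex of its augmentation ideal. This complex has the form $\bigoplus_mL^{\otimes m}\otimes_{\Z_m}W_m$, where $W_m$ is the part of the bicomplex in which $m$ distinct even letters each occur once, in a given cyclic order. Clearly $W_m$ is free over $\Z_m$. By \cite[Theorem 3.1.6]{Lod}, the reduced cyclic homology of the tensor algebra of a free module $N$ is naturally $\bigoplus_{m\geq1}H_*(\Z_m;N^{\otimes m})$, so $W_m$ is a resolution of $\Z$. The terms induced by $\Delta$ are natural and project to $\mathfrak b$. Thus this complex is a model, and (a) follows from Step 2.

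The morphism in (b) is the composite $C[1]\otimes D\to\wL\to\Lambda$. If $\Q\subset R$, then the argument of Step 2 with rational coefficients also applies to $\Lambda$ itself, since $\Q$ is projective over $\Q[\Z_m]$. So the linear part of this morphism is a chain homotopy equivalence of underlying complexes, and induces such equivalences on all $E_k$. By Proposition \ref{bij}, $\Lambda$ represents $[C[1]\otimes D,\cdot\,]$ on ordinary algebras. This proves (b).

For (c), omit the terms $\mathfrak b_j$. Over a field, $|\wL|$ then deformation retracts, preserving length, onto $\bigoplus_mH(L)^{\otimes m}\otimes_{\Z_m}D_m$. If $A^1=0$, only finitely many lengths occur in each degree. So the homological perturbation lemma applies to $\sum_j\mathfrak b_j$, and we conclude by Theorem \ref{can}.
\end{proof}

\end{document}
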